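\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}

\title{Well orders, retractions, and weakly modular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weakly modular graphs are a common generalisation of median, bridged, and Helly graphs. Each of these three classes comes with contractible cell complexes, and Chalopin, Chepoi, Hirai, and Osajda asked whether the whole class does.

We show that every weakly modular graph is the $1$-skeleton of a contractible complex whose $k$-cells have diameter at most $k$. This is deduced from a canonical statement: the vertex sequences of total length at most $L$ form an $L$-dimensional, $(L-1)$-connected complex. No finiteness assumption is needed. The proof uses well orders and retractions on sequences of vertices, which resemble those used on vertices for the game of cops and robbers on infinite graphs.

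It follows that groups acting geometrically on weakly modular graphs are of type $F_\infty$, and that weakly modular graphs have diagonal magnitude homology. We also prove that their asymptotic cones are weakly contractible, which gives polynomial isoperimetric inequalities for these groups in all dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Weakly modular graphs go back to Chepoi~\cite{Che89}. They are defined by two simple conditions on the distance function and include many of the central classes of metric graph theory, see the survey~\cite{BC}. The memoir~\cite{CCHO} by Chalopin, Chepoi, Hirai, and Osajda develops them as a combinatorial form of nonpositive curvature.

A basic feature of nonpositively curved spaces is that they are contractible. For several subclasses it is known how to fill in the graph so that this becomes true. One uses cubes for median graphs~\cite{Che00}, simplices for bridged, weakly bridged, and Helly graphs~\cite{JS,CO,Helly}, and prisms for bucolic graphs~\cite{Buc}. Each of these results depends on additional properties of the subclass. For the class as a whole, there is the following theorem about dimension two.

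\begin{thm}[Chalopin et al.~\cite{CCHO}]
\label{thm:ccho}
Attaching a $2$-cell to every triangle and every induced $4$-cycle of a weakly modular graph gives a simply connected complex.
\end{thm}

How to continue in higher dimensions is the subject of \cite[Question~9.20]{CCHO}. Haettel and Osajda~\cite[Section~2.1, Remark~(C)]{HO} record that no general definition is known of a contractible complex whose $1$-skeleton is a given weakly modular graph. Of course every connected graph can be made contractible by attaching arbitrarily large cells, so the point is to use small ones.

The same gap shows for groups. Call a group \emph{weakly modular} if it acts properly and cocompactly on a weakly modular graph. By Theorem~\ref{thm:ccho} such a group is finitely presented. If the graph is a Cayley graph, then the falsification by fellow traveller property and a theorem of Elder~\cite{El} give type $F_3$ and an exponential bound on the second order isoperimetric function. As far as we know, nothing beyond this has been shown in general.

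In this paper we treat all dimensions at once. Let $\cN_L(X)$ be the complex whose $n$-cells are the sequences $(x_0,\dots,x_n)$ of vertices of $X$ with consecutive entries distinct and $\sum_i d(x_{i-1},x_i)\leq L$. The \emph{diameter} of a cell is the diameter, measured in $X$, of the vertex set of the smallest subcomplex containing it.

\begin{thm}
\label{thm:main}
Let $X$ be a weakly modular graph of any cardinality.
\begin{enumerate}[label=(\roman*)]
\item For every $L$, the complex $\cN_L(X)$ has dimension at most $L$ and is $(L-1)$-connected.
\item $X$ is the $1$-skeleton of a contractible CW complex $Y$ in which every $k$-cell has diameter at most $k$. If $X$ is locally finite, then so is every skeleton of $Y$.
\end{enumerate}
\end{thm}

The complexes in (i) involve no choices, so every automorphism of $X$ acts on them. This implies that weakly modular groups are of type $F_\infty$. The complex in (ii) depends on a well order of the vertices. It is usually infinite dimensional, and we do not prove that the dimension can be bounded in terms of the degree.

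Our method has a parallel in Lehner's work on cops and robbers in infinite graphs~\cite{Leh}. There the vertices are well ordered such that each is dominated by an earlier one. Iterating the map to the dominating vertex terminates because a well order has no infinite descending chains, and this yields retractions onto all initial segments, whatever the size of the graph. The cop follows the image of the robber under these retractions by always moving to the first admissible vertex of a list.

Weakly modular graphs need not have any dominated vertices, as the $4$-cycle shows. We work one level up, with sequences of vertices. A rule of the form ``move to the first admissible neighbour'' plays the part of the domination map. We show that the dominated sequences can be well ordered such that each of them can be pushed onto earlier ones. The only sequences which survive the resulting retraction are walks, and a walk of length $L$ is a cell of dimension $L$.

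Matchings of this general type are familiar from the work of Anick~\cite{An} and Brown~\cite{Br92}, and Gu~\cite{Gu} used them to compute magnitude homology. Lemma~\ref{lem:territory}, which makes the matching work, is a metric relative of the recursive atom orderings of totally semimodular posets~\cite{BW} and of the condition defining strongly Koszul algebras~\cite{HHR}.

The paper is organised as follows. Section~\ref{sec:basic} fixes the notation. In Sections~\ref{sec:territory} and~\ref{sec:dominated} we set up the dominating order on sequences, and in Section~\ref{sec:retract} we prove Theorem~\ref{thm:main}. Section~\ref{sec:consequences} contains the applications to groups, Rips complexes, and magnitude homology. In Section~\ref{sec:cones} we push spheres into smaller and smaller balls to show that asymptotic cones of weakly modular graphs are weakly contractible. Some open questions are collected at the end.

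\section{Basic notions and auxiliary results}
\label{sec:basic}

Throughout, $X=(V,E)$ is a connected simple graph with distance function $d$. We write $N(x)$ for the set of neighbours of $x$, and
\[
I(x,z)=\{y\in V\mid d(x,y)+d(y,z)=d(x,z)\}
\]
for the \emph{interval} between $x$ and $z$. The graph is \emph{weakly modular} if the following hold for every vertex $z$.
\begin{itemize}
\item[(T)] If $x$ and $y$ are adjacent and $d(x,z)=d(y,z)$, then they have a common neighbour $w$ with $d(w,z)=d(x,z)-1$.
\item[(Q)] If $y,y'\in N(x)\cap I(x,z)$ are distinct and non-adjacent, then they have a common neighbour $w$ with $d(w,z)=d(x,z)-2$.
\end{itemize}
By (T), the conclusion of (Q) also holds when $y$ and $y'$ are adjacent, and we use (Q) in this stronger form. From now on $X$ is weakly modular.

For $x_0,\dots,x_n\in V$ put $\ell(x_0,\dots,x_n)=\sum_{i=1}^n d(x_{i-1},x_i)$. The tuples of vertices form a simplicial set, in which faces are given by deleting an entry and degeneracies by repeating one. Its geometric realisation $\cN$ is contractible, being the nerve of a category with exactly one morphism between any two objects.

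The cells of $\cN$ are the tuples in which consecutive entries are distinct. We call them \emph{sequences}. The sequence $(x_0,\dots,x_n)$ has \emph{dimension} $n$ and \emph{length} $\ell(x_0,\dots,x_n)\geq n$. Deleting an entry never increases the length, and it preserves the length if and only if the entry is some $x_j$ with $0<j<n$ and $x_j\in I(x_{j-1},x_{j+1})$. In that case the result is again a sequence. Hence the sequences of length at most $L$ form a subcomplex $\cN_L=\cN_L(X)$ of dimension at most $L$. The relative chain complex of the pair $(\cN_L,\cN_{L-1})$ is the magnitude chain complex of Hepworth and Willerton~\cite{HW}.

Let $\cM$ be a subcomplex of $\cN$ and let $\sigma$ be a sequence. Suppose that deleting one particular entry of $\sigma$ gives a sequence $\tau$ which is not in $\cM$, while deleting any other entry gives a simplex of $\cM$. Adding $\tau$ and $\sigma$ to $\cM$ is called an \emph{expansion}. It amounts to attaching a simplex along a horn. So the new complex deformation retracts onto $\cM$, and the retraction maps $\tau$ and $\sigma$ into the other faces of $\sigma$.

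\begin{lem}
\label{lem:expansion}
Suppose that $\cM'$ is obtained from $\cM$ by a well ordered family of expansions, taking unions at limit steps. Then there is a retraction $\rho\colon\cM'\to\cM$ which is a homotopy equivalence. On each added pair, $\rho$ is the retraction of the corresponding expansion followed by $\rho$ on the earlier cells.
\end{lem}

\begin{proof}
The last sentence defines $\rho$ by transfinite recursion. It is continuous because it is continuous on every cell. By transfinite induction, the inclusion of $\cM$ into each stage induces isomorphisms on all homotopy groups. At limit steps this holds because a compact set meets only finitely many open cells. By Whitehead's theorem the inclusion $\cM\to\cM'$ is a homotopy equivalence, and thus so is its left inverse $\rho$.
\end{proof}

\section{First moves and territories}
\label{sec:territory}

Fix a well order $<$ of $V$. Let $x\in V$ and $S\subseteq N(x)$. We think of a cop at $x$ who is only allowed to move to vertices in $S$. The robber positions which she can approach form the set
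\[
\langle x,S\rangle=\{z\in V\mid S\cap I(x,z)\neq\emptyset\}.
\]
Note that $S\subseteq\langle x,S\rangle$ and $\langle x,N(x)\rangle=V\setminus\{x\}$. For $z\in\langle x,S\rangle$ she takes the first admissible step, namely
\[
\delta_{x,S}(z)=\min\bigl(S\cap I(x,z)\bigr).
\]
The \emph{territory} of $y\in S$ is
\[
T(x,S,y)=\{z\in\langle x,S\rangle\mid \delta_{x,S}(z)=y\}.
\]
The next lemma says that, seen from $y$, the complement of the territory is again described by a set of first moves. It is the only place in the proof of Theorem~\ref{thm:main} where weak modularity is used.

\begin{lem}
\label{lem:territory}
Let $y\in S\subseteq N(x)$, let $T=T(x,S,y)$, and let $S'=N(y)\setminus T$. Then $V\setminus T=\langle y,S'\rangle$.
\end{lem}

\begin{proof}
First let $z\in T$ and $w\in N(y)\cap I(y,z)$. Since $y\in I(x,z)$, we have $y\in I(x,w)\subseteq I(x,z)$. Thus $y$ is the least element of $S\cap I(x,w)$, that is, $w\in T$. This shows that $z\notin\langle y,S'\rangle$.

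Now let $z\notin T$. We need a vertex $w\in N(y)\cap I(y,z)$ outside $T$.

If $d(x,z)=d(y,z)-1$, take $w=x$.

If $d(x,z)=d(y,z)$, then (T) gives a common neighbour $w$ of $x$ and $y$ in $I(y,z)$. As $d(x,w)=1$, we have $y\notin I(x,w)$, and hence $w\notin T$.

Finally let $d(x,z)=d(y,z)+1$, so that $y\in I(x,z)$. Since $z\notin T$, there is $y'\in S\cap I(x,z)$ with $y'<y$. By (Q), the vertices $y$ and $y'$ have a common neighbour $w$ with $d(w,z)=d(x,z)-2$. Then $w\in I(y,z)$ and $d(x,w)=2$. So $y'\in S\cap I(x,w)$, which implies $w\notin T$.
\end{proof}

\section{Dominated sequences}
\label{sec:dominated}

Given a sequence $\tau=(x_0,\dots,x_n)$, we define sets $S_i\subseteq N(x_i)$ recursively. Put $S_0=N(x_0)$. As long as $x_{i+1}\in S_i$, put
\[
T_{i+1}=T(x_i,S_i,x_{i+1}),\qquad S_{i+1}=N(x_{i+1})\setminus T_{i+1}.
\]
These sets only depend on the entries up to their index. By Lemma~\ref{lem:territory} we have
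\begin{equation}
\label{eq:complement}
V\setminus T_i=\langle x_i,S_i\rangle
\end{equation}
whenever $i\geq1$ and $S_i$ is defined.

Call $\tau$ \emph{critical} if $x_{i+1}\in S_i$ for all $i<n$. A critical sequence is a walk, so its dimension equals its length. If $\tau$ is not critical, let $i$ be least with $x_{i+1}\notin S_i$. We call $\tau$ \emph{dominated} if $x_{i+1}\in\langle x_i,S_i\rangle$, and \emph{dominating} otherwise. For dominated $\tau$ define
\[
\tau^+=(x_0,\dots,x_i,y,x_{i+1},\dots,x_n),\qquad\text{where } y=\delta_{x_i,S_i}(x_{i+1}).
\]
Since $y\in S_i$ and $x_{i+1}\notin S_i$, this is a sequence. It has the same first entry, last entry, and length as $\tau$.

\begin{lem}
\label{lem:bijection}
The map $\tau\mapsto\tau^+$ is a bijection from the dominated sequences onto the dominating sequences.
\end{lem}

\begin{proof}
Let $\tau$, $i$, and $y$ be as above. The initial segment $(x_0,\dots,x_i,y)$ of $\tau^+$ is critical, and the next entry $x_{i+1}$ lies in $T(x_i,S_i,y)$. By~\eqref{eq:complement}, applied to $\tau^+$, this segment is the longest critical initial segment of $\tau^+$, and $\tau^+$ is dominating. We recover $\tau$ by deleting the last entry of the segment, so the map is injective.

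Conversely, let $\sigma=(x_0,\dots,x_n)$ be dominating, and let $i$ be least with $x_{i+1}\notin S_i$. Then $i\geq1$, because $\langle x_0,S_0\rangle=V\setminus\{x_0\}$. By~\eqref{eq:complement} we have $x_{i+1}\in T_i$, which means that $\delta_{x_{i-1},S_{i-1}}(x_{i+1})=x_i$. In particular $x_i\in I(x_{i-1},x_{i+1})$, so $d(x_{i-1},x_{i+1})\geq2$ and $x_{i+1}\notin S_{i-1}$. Hence deleting $x_i$ from $\sigma$ gives a dominated sequence $\tau$ with $\tau^+=\sigma$.
\end{proof}

Now fix $L\geq1$. The \emph{key} $\kappa(\tau)$ of a dominated sequence $\tau$ of length $L$ is the initial segment $(x_0,\dots,x_i,y)$ of $\tau^+$. It consists of the longest critical initial segment of $\tau$ and one further vertex, and it has at most $L+1$ entries.

To compare keys, we fill them up to $L+1$ entries with a symbol $\infty$ which is larger than every vertex, and use the lexicographic order. This is a well order. Note that a proper extension of a key is \emph{smaller} than the key itself.

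\begin{lem}
\label{lem:key}
Let $\tau$ and $\tau'$ be distinct dominated sequences of length $L$. If $\tau'$ is obtained from $\tau^+$ by deleting one entry, then $\kappa(\tau')<\kappa(\tau)$.
\end{lem}

\begin{proof}
Write $\tau^+=(z_0,\dots,z_{n+1})$ and $\kappa(\tau)=(z_0,\dots,z_m)$. The sets $S_j$ and $T_j$ will refer to $\tau^+$. Let $z_j$ be the deleted entry. We have $j\neq m$ because $\tau'\neq\tau$. Since the length is preserved, $0<j<n+1$ and $z_j\in I(z_{j-1},z_{j+1})$.

If $j>m$, then $\tau'$ begins with the critical sequence $(z_0,\dots,z_m)$. So $\kappa(\tau')$ properly extends $\kappa(\tau)$ and is therefore smaller.

If $j<m$, then $z_{j+1}\in S_j$, and hence $z_{j+1}\notin T_j$. On the other hand $z_j\in S_{j-1}\cap I(z_{j-1},z_{j+1})$. So $y'=\delta_{z_{j-1},S_{j-1}}(z_{j+1})$ is defined, and $y'<z_j$. Since $d(z_{j-1},z_{j+1})=2$, we have $z_{j+1}\notin S_{j-1}$. It follows that $\kappa(\tau')=(z_0,\dots,z_{j-1},y')$, which is smaller than $\kappa(\tau)$.
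\end{proof}

\section{Retractions and a contractible complex}
\label{sec:retract}

For $L\geq1$ let $\cM_L$ consist of $\cN_{L-1}$ and all sequences of length $L$ which are not critical. The critical sequences of length $L$ are top dimensional cells of $\cN_L$. So $\cM_L$ is a subcomplex, and $\cN_L$ is obtained from it by attaching $L$-cells.

\begin{lem}
\label{lem:retraction}
The complex $\cM_L$ is obtained from $\cN_{L-1}$ by a well ordered family of expansions, each of which adds a pair $\tau,\tau^+$.
\end{lem}

\begin{proof}
Well order the dominated sequences of length $L$ first by dimension and then by key, breaking ties by an arbitrary well order. We add the pairs $\tau,\tau^+$ in this order. By Lemma~\ref{lem:bijection}, every cell of $\cM_L$ outside $\cN_{L-1}$ lies in exactly one pair.

Let $\tau$ have dimension $n$, and let $\tau'$ be obtained from $\tau^+$ by deleting an entry other than the inserted one. Then $\tau'\neq\tau$, because consecutive entries of $\tau^+$ are distinct. We have to show that $\tau'$ is already present when $\tau$ is reached.

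This is clear if $\ell(\tau')<L$. Otherwise $\tau'$ is a sequence of length $L$ and dimension $n<L$, so it is not critical. If it is dominating, then it was added together with a dominated sequence of dimension $n-1$. If it is dominated, then it precedes $\tau$ by Lemma~\ref{lem:key}.
\end{proof}

Let $\rho_L\colon\cM_L\to\cN_{L-1}$ be the retraction given by Lemmas~\ref{lem:expansion} and~\ref{lem:retraction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Up to homotopy equivalence, $\cN_{K}$ is obtained from $\cN_{K-1}$ by attaching $K$-cells. So the pair $(\cN_K,\cN_{K-1})$ is $(K-1)$-connected for every $K\geq1$. Since $\cN$ is the union of the $\cN_K$, the pair $(\cN,\cN_L)$ is $L$-connected. As $\cN$ is contractible, $\cN_L$ is $(L-1)$-connected.

(ii) The complex $\cN_1$ has two edges $(x,y)$ and $(y,x)$ for each edge $xy$ of $X$. For $x<y$, the critical $2$-cell $(x,y,x)$ is a disc bounded by these two edges. Let $A_1$ be the union of $\cN_1$ and these discs, and let $A_k=\cN_k$ for $k\geq2$. Flattening each disc onto the corresponding edge gives a homotopy equivalence $r_1\colon A_1\to Y^1=X$.

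Let $k\geq2$ and suppose that a homotopy equivalence $r_{k-1}\colon A_{k-1}\to Y^{k-1}$ has been defined. Extending $\rho_k$ by the identity gives a homotopy equivalence $\cM_k\cup A_{k-1}\to A_{k-1}$. For each critical sequence of length $k$ which is not in $A_{k-1}$, attach a $k$-cell to $Y^{k-1}$ along the image of its boundary under $r_{k-1}\circ\rho_k$. Call the result $Y^k$. By the gluing lemma, $r_{k-1}\circ\rho_k$ extends to a homotopy equivalence $r_k\colon A_k\to Y^k$. By (i), $Y^k$ is $(k-1)$-connected. Hence the union $Y$ of the $Y^k$ is contractible.

It remains to bound the cells. For $\tau=(x_0,\dots,x_n)$ put
\[
D(\tau)=\{z\in V\mid d(x_0,z)+d(z,x_n)\leq\ell(\tau)\}.
\]
For $z,z'\in D(\tau)$ we have
\[
2d(z,z')\leq d(z,x_0)+d(x_0,z')+d(z,x_n)+d(x_n,z')\leq2\ell(\tau),
\]
so $D(\tau)$ has diameter at most $\ell(\tau)$. By the triangle inequality, $D(\tau')\subseteq D(\tau)$ for every face $\tau'$ of $\tau$. Moreover $D(\tau^+)=D(\tau)$ if $\tau$ is dominated.

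We claim that the maps $r_k$ send each cell $\tau$ into the largest subcomplex of $Y$ with all vertices in $D(\tau)$. This is clear for the cells of $A_1$. For the others we use transfinite induction along the construction. A pair $\tau,\tau^+$ is first retracted into the other faces of $\tau^+$, for which the claim is already known. For a critical cell $\tau$ the claim is known on its boundary, so the corresponding cell of $Y$ is attached inside the required subcomplex. This proves the claim.

Thus every $k$-cell of $Y$ with $k\geq2$ belongs to a walk $\tau$ of length $k$ and lies in a subcomplex with vertices in $D(\tau)$. So it has diameter at most $k$. If $X$ is locally finite, then each vertex lies in $D(\tau)$ for only finitely many walks $\tau$ of length $k$, and therefore $Y^k$ is locally finite.
\end{proof}

\section{Groups, Rips complexes, and magnitude homology}
\label{sec:consequences}

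Recall that a group is of type $F_\infty$ if it has a classifying space with finitely many cells in each dimension.

\begin{thm}
\label{thm:finfty}
Every weakly modular group is of type $F_\infty$.
\end{thm}

\begin{proof}
Let $G$ act properly and cocompactly on $X$. Then $X$ is locally finite, so $G$ acts on $\cN_L$ with finite cell stabilisers and finitely many orbits of cells. A group acting in this way on an $(L-1)$-connected CW complex is of type $F_L$, see~\cite{Br87}. By Theorem~\ref{thm:main} this applies for every $L$, and a group of type $F_L$ for all $L$ is of type $F_\infty$.
\end{proof}

The \emph{Rips complex} $R_r(X)$ is the simplicial complex of all finite sets of vertices of diameter at most $r$. We get a bound on how long its homotopy classes survive which does not depend on the graph.

\begin{cor}
\label{cor:rips}
For all integers $k\geq1$ and $r\geq2$, every map from the $k$-sphere to $R_r(X)$ is null-homotopic in $R_{kr}(X)$.
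\end{cor}

\begin{proof}
We may assume that the image lies in the $k$-skeleton. Listing the vertices of each simplex in increasing order maps this skeleton to $\cN_{kr}$. Sending each sequence affinely to the simplex spanned by its entries maps $\cN_{kr}$ to $R_{kr}(X)$. The composition is the inclusion, and $\cN_{kr}$ is $k$-connected because $kr-1\geq k$.
\end{proof}

The \emph{magnitude homology} of $X$ is $\mathrm{MH}_{k,L}(X)=H_k(\cN_L,\cN_{L-1})$, where $\cN_{-1}$ is empty. A graph is called \emph{diagonal} if these groups vanish for $k\neq L$. Diagonality was proved for trees, complete graphs, and joins by Hepworth and Willerton~\cite{HW}, for the so-called pawful graphs (certain graphs of diameter at most two) by Gu~\cite{Gu}, and for median graphs by Bottinelli and Kaiser~\cite{BK}. All these graphs are weakly modular.

\begin{cor}
Every weakly modular graph is diagonal. The group $\mathrm{MH}_{L,L}(X)$ is free abelian with a basis indexed by the critical sequences of length $L$.
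\end{cor}

\begin{proof}
For $L=0$ this is clear. For $L\geq1$, Lemmas~\ref{lem:expansion} and~\ref{lem:retraction} give $H_k(\cN_L,\cN_{L-1})\cong H_k(\cN_L,\cM_L)$. The cells of $\cN_L$ outside $\cM_L$ are the critical sequences of length $L$, and they all have dimension $L$.
\end{proof}

\section{Shadows in asymptotic cones}
\label{sec:cones}

The previous sections give no useful control on the number of cells needed to fill a sphere. To obtain such control we pass to asymptotic cones. Here the initial segments are the balls around a point, and we replace a sphere by its shadow in a slightly smaller ball. We first need to know that nearby vertices have nearby common shadows. This also follows from Chepoi's theorem~\cite{Che89} that metric triangles in weakly modular graphs are equilateral, but the direct proof is short.

\begin{lem}
\label{lem:merge}
For all $x,y,p\in V$ there is $q\in I(x,p)\cap I(y,p)$ with $d(x,q)\leq d(x,y)$.
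\end{lem}

\begin{proof}
We claim that if $x$ and $x'$ are adjacent and $q\in I(x,p)$, then there is $q'\in I(q,p)\cap I(x',p)$ with $d(q,q')\leq1$. The lemma follows by starting with $q=x$ and applying the claim along a shortest path from $x$ to $y$.

We use induction on $d(x,q)$. If $x\in I(x',p)$, take $q'=q$. Otherwise $x$ has a neighbour $u\in I(x,p)\cap I(x',p)$, which is either $x'$ or is given by (T). If $q=x$, take $q'=u$. If $q\neq x$, let $v$ be a neighbour of $x$ in $I(x,q)$. If $v=u$, take $q'=q$. Otherwise (Q) gives a common neighbour $w$ of $u$ and $v$ in $I(u,p)$. The induction hypothesis, applied to $v$, $w$, and $q$, yields a suitable $q'$, since $I(w,p)\subseteq I(u,p)\subseteq I(x',p)$.
\end{proof}

An \emph{asymptotic cone} of $X$ is an ultralimit of pointed spaces $(X,d/\lambda_n,o_n)$ with $\lambda_n\to\infty$. It is a complete geodesic metric space $Z$. For $p\in Z$ write $y\preceq_p x$ if $d(x,y)+d(y,p)=d(x,p)$. This is a partial order. By Lemma~\ref{lem:merge}, any two points $x,y\in Z$ have a common lower bound $q$ with $d(x,q)\leq d(x,y)$. Adding one point at a time, we obtain the following.
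\begin{itemize}
\item[(C)] Any $m$ points within distance $s$ of a point $o$ have a common lower bound for $\preceq_p$ within distance $(2^m-1)s$ of $o$.
\end{itemize}
We denote the open ball of radius $R$ around $p$ by $U(p,R)$.

\begin{lem}
\label{lem:shadow}
For every $k\geq1$ there is a constant $C$ with the following property. Suppose that all open balls in $Z$ are $(k-1)$-connected. If $0<\eta<R$ and $f\colon S^k\to U(p,R)$ is continuous, then there is a continuous map $g\colon S^k\to U(p,R-\eta)$ at distance at most $C\eta$ from $f$.
\end{lem}

\begin{proof}
Triangulate $S^k$ such that the image of each simplex has diameter at most $\eta$. For each vertex $v$ choose $q_v\preceq_p f(v)$ at distance $\min\{\eta,d(f(v),p)\}$ from $f(v)$. Then $d(q_v,p)<R-\eta$. Choose $0<\theta\leq\eta$ with $d(q_v,p)+\theta\leq R-\eta$ for all $v$.

For each simplex $\sigma$ of positive dimension let $q_\sigma$ be a common lower bound of the points $q_{\sigma'}$, where $\sigma'$ runs through the facets of $\sigma$. By (C) and induction on the dimension, we can choose $q_\sigma$ within distance $C_1\eta$ of $f(\sigma)$, where $C_1$ depends only on $k$. Put
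\[
h_\sigma=\theta+\max_{v\in\sigma}d(q_v,p),\qquad U_\sigma=U\bigl(q_\sigma,\,h_\sigma-d(q_\sigma,p)\bigr).
\]
The radius of $U_\sigma$ equals $\theta+\max_{v\in\sigma}d(q_v,q_\sigma)$. Hence every point of $U_\sigma$ is within distance $C\eta$ of every point of $f(\sigma)$, for some $C$ depending only on $k$. Clearly $U_\sigma\subseteq U(p,R-\eta)$. If $\sigma'$ is a face of $\sigma$ and $z\in U_{\sigma'}$, then $q_\sigma\preceq_p q_{\sigma'}$ gives
\[
d(z,q_\sigma)+d(q_\sigma,p)\leq d(z,q_{\sigma'})+d(q_{\sigma'},p)<h_{\sigma'}\leq h_\sigma,
\]
so $U_{\sigma'}\subseteq U_\sigma$. Since the balls $U_\sigma$ are $(k-1)$-connected, we can define $g$ skeleton by skeleton such that $g(\sigma)\subseteq U_\sigma$ for every $\sigma$.
\end{proof}

\begin{thm}
\label{thm:cones}
Every asymptotic cone $Z$ of a weakly modular graph is weakly contractible, and so is every open ball in $Z$.
\end{thm}

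\begin{proof}
It suffices to show that open balls are $k$-connected for all $k$. For $k=0$ this holds because $Z$ is geodesic. Let $k\geq1$ and assume it for $k-1$.

Suppose first that $f,g\colon S^k\to Z$ are at distance at most $\varepsilon$. Triangulate $S^k$ such that the image of each simplex under $f$ has diameter at most $\varepsilon$. Define a map on $S^k\times\{0,1\}$ by $f$ and $g$. We extend it over the cells $\sigma\times[0,1]$ with $\dim\sigma<k$ by induction on $j=\dim\sigma$. The boundary of $\sigma\times[0,1]$ is a $j$-sphere which is mapped into $U(f(v),(j+3)\varepsilon)$ for each vertex $v$ of $\sigma$, and we fill it inside one of these balls. In the end, the boundary of each of the remaining $(k+1)$-cells is mapped into an open ball of radius $(k+3)\varepsilon$ with centre in the image of $f$.

Now let $f\colon S^k\to U(p,R)$ and $\varepsilon>0$. Apply Lemma~\ref{lem:shadow} repeatedly with a small $\eta$. After finitely many steps we reach a map into $U(p,\eta)$. Stacking the cylinders between consecutive maps and adding one central cell, we obtain the following.
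\begin{itemize}
\item[(D)] The disc $D^{k+1}$ can be divided into finitely many closed $(k+1)$-cells, and $f$ can be extended continuously to the union of their boundaries, such that each boundary is mapped into an open ball of radius $\varepsilon$ with centre in $U(p,R)$.
\end{itemize}

Apply (D) with radius $\varepsilon_1=\varepsilon/2$. Then apply it to the boundary of each cell with radius $\varepsilon_2=\varepsilon/4$, and continue with $\varepsilon_i=2^{-i}\varepsilon$. Each cell $e$ of stage $i$ comes with a centre $p_e$, and the centres of its subcells of stage $i+1$ lie within distance $\varepsilon_i$ of $p_e$. A point of $D^{k+1}$ which lies on no boundary determines a nested sequence of cells. Their centres form a Cauchy sequence, and we map the point to its limit.

This defines an extension of $f$ to $D^{k+1}$ which maps each cell $e$ of stage $i$ to within distance $2\varepsilon_i$ of $p_e$. Since the finitely many closed cells of each stage cover the disc, the extension is continuous. Its image lies in $U(p,R+\varepsilon)$. Finally, the image of a sphere in an open ball is compact, so it lies in a smaller concentric ball. Choosing $\varepsilon$ small, we see that the sphere is null-homotopic in the original ball.
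\end{proof}

Riley~\cite{Ri} proved that if all asymptotic cones of a finitely generated group are $k$-connected, where $k\geq1$, then the group is of type $F_{k+1}$ and its $k$-th order isoperimetric function is polynomially bounded. This function bounds the volume needed to fill a $k$-sphere in terms of its volume and diameter. The cones of a group acting properly and cocompactly on $X$ are bi-Lipschitz equivalent to cones of $X$. So we obtain a second proof of Theorem~\ref{thm:finfty}, together with the following quantitative version.

\begin{cor}
\label{cor:dehn}
For every $k\geq1$, the $k$-th order isoperimetric function of a weakly modular group is polynomially bounded. \qed
\end{cor}

\section{Outlook and open questions}

Even for a single edge there are critical sequences of every length, so our construction does not bound the dimension of the complex. Corollary~\ref{cor:rips} falls short of such a bound as well, because the scale at which a $k$-sphere is filled grows with $k$. For the integer lattices, Virk~\cite{Vi} showed that one scale suffices for all $k$.

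\begin{question}
Does every weakly modular graph of bounded degree have a contractible Rips complex?
\end{question}

The exponents obtained in Corollary~\ref{cor:dehn} are not explicit, whereas for $k=1$ the bound is known to be quadratic~\cite{CCHO}.

\begin{question}
Do weakly modular groups satisfy Euclidean isoperimetric inequalities in all dimensions?
\end{question}

Finally, both of our arguments use that shortest paths towards a common target can be made to merge quickly. The falsification by fellow traveller property only says that paths can be shortened inside a narrow strip, so our methods do not decide whether Elder's theorem extends to all dimensions.

\begin{question}
Is every group with the falsification by fellow traveller property of type $F_\infty$?
\end{question}

\end{document}
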